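\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\g}{\mathfrak g}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Random walks in Weyl chambers\\ with arbitrary drift or prescribed endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
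\maketitle

\begin{abstract}
A representation $V$ of a semisimple Lie algebra defines a family of random Littelmann paths. Lecouvey, Lesigne and Peign\'e proved that, if the drift is in the open Weyl chamber, such a path conditioned to stay in the chamber is distributed as its Pitman transform. We treat every drift. The path conditioned up to time $\ell$ converges, at rate $1/\ell$, to the Pitman transform of the path whose parameter is the orthogonal projection of the original one on the chamber. We also obtain the exact asymptotics of the survival probability. This proves a conjecture of Despax, settles the cases left open by Greenwood and Simon in type $A_2$, and extends to symmetrizable Kac--Moody algebras. We then prescribe the endpoint of the path and prove a Pitman-type approximation which is uniform over all endpoints. It determines the full Martin boundary of the graph of tensor powers of $V$.
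\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with random walks whose steps are the weights of a representation, and with their behavior when they are forced to stay in a Weyl chamber. We give results on the conditioned walks, together with consequences for the multiplicities in large tensor powers.

The model case is the ballot walk. O'Connell \cite{OC} showed that, when its drift is in the open chamber, conditioning this walk to stay in the chamber has the same effect as applying the Robinson--Schensted correspondence. Now let $\g$ be a semisimple Lie algebra with closed Weyl chamber $\Cb$, and let $V$ be a representation with character $s_V$. A vector $\theta$ defines a random path $\cW$ in which a step of weight $\beta$ has probability $e^{\ip\beta\theta}/s_V(\theta)$. The main theorem of Lecouvey, Lesigne and Peign\'e \cite[\S7.4]{LLP1} states that, for $V$ minuscule and a drift in the open chamber, $\cW$ conditioned to stay in $\Cb$ has the law of its generalized Pitman transform \cite{BBO}. In \cite{LLP2} they extended this to all highest weight modules of symmetrizable Kac--Moody algebras, by taking Littelmann paths as steps. The hypothesis on the drift remained.

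For any other drift, $\cW$ leaves $\Cb$ almost surely. One then conditions on the event $A_\ell$ that it stays in $\Cb$ up to time $\ell$, and lets $\ell$ grow. Despax \cite{De} treated minuscule representations with zero drift, using the work of Denisov and Wachtel \cite{DW}, and conjectured the answer for a drift on the boundary of the chamber. For general walks in cones, the exponential decay rate of $\PP(A_\ell)$ is due to Garbit and Raschel \cite{GR}, a range of exterior drifts was studied by Duraj \cite{Dur}, and a drift along an axis of the quadrant by Nguyen and Wachtel \cite{NW}. The dependence of $\PP(A_\ell)$ on the drift has been worked out for the Gouyou-Beauchamps walk \cite{CMMR}, in type $A_1^n$ \cite{MS}, and in type $A_2$ except for two regimes left as conjectures \cite{GS}. The closest continuous result is that of Pucha{\l}a and Rolski \cite{PR}, on Brownian motion with arbitrary drift in type $A$.

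Our main result, Theorem \ref{Th_main}, holds for all $\g$, $V$ and $\theta$. Let $\sigma$ be the point of $\Cb$ nearest to $\theta$. Let $I$ be the set of simple roots orthogonal to $\sigma$, and $J\subset I$ the set of those which occur in $\sigma-\theta$. Write $N_I$ and $N_J$ for the numbers of positive roots in the corresponding root subsystems. For a path started at the dominant weight $\mu$, we prove that
\[
\PP^\theta_\mu(A_\ell)\sim c\,\Theta_\ell\,e^{-\ip\mu\theta}s_\mu(\sigma)
\Bigl(\frac{s_V(\sigma)}{s_V(\theta)}\Bigr)^{\ell}\,\ell^{-(N_I+N_J+|J|)/2},
\]
where the constant $c>0$ and the positive periodic sequence $\Theta_\ell$ are explicit. Moreover, given $A_\ell$, the first $k$ steps are within $O(k/\ell)$ in total variation of the Pitman chain with parameter $\sigma$. In particular, the identity of \cite{LLP1} holds if and only if the drift is in the \emph{closed} chamber. Theorem \ref{Th_KM} is the Kac--Moody version. The proof follows the Fourier approach to tensor multiplicities of Biane \cite{Bi} and Tate and Zelditch \cite{TZ}. The additional step is to project on the span of the roots in $I$ and to prove there a local limit theorem whose error term vanishes on the walls. This allows us to sum along any face of the chamber.

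Our second result concerns the path from $0$ conditioned to stay in $\Cb$ and to reach a given weight $\lambda$ at time $\ell$. Theorem \ref{Th_bridge} shows that its first $k$ steps are within $O(\sqrt{k\log\ell/\ell})$ of the Pitman chain with drift $\lambda/\ell$. The bound is uniform over \emph{all} attainable $\lambda$, including those on the walls and on the boundary of the weight polytope. It follows that the Martin boundary of the graph of tensor powers of $V$ is the dominant part of that polytope. For the defining representation of $\mathfrak{sl}_n$ this goes back to Vershik and Kerov \cite{VK}. In general, the \emph{minimal} boundary was known from Handelman's work and from Lecouvey and Tarrago \cite{LT}, and the determination of the full boundary was raised as a problem by Raschel and Tarrago \cite{RT}. We also deduce the ratio limit theorem of \cite[\S8.1]{LLP1} without its restrictions on $V$, on the walls and on the speed of convergence of $\lambda/\ell$.

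Sections \ref{Sec_RT} and \ref{Sec_paths} set up the representation theory and the random paths. Section \ref{Sec_LLT} contains the local limit theorem, and Section \ref{Sec_main} the main theorem. Prescribed endpoints are the subject of Section \ref{Sec_bridge}. Section \ref{Sec_compl} treats ratios of multiplicities and Kac--Moody algebras. Two technical lemmas are proved in the Appendix.

\section{Background on representation theory}\label{Sec_RT}

\subsection{Root systems}

Let $\g$ be a complex semisimple Lie algebra of rank $n$. Its roots span a Euclidean space $E$. We write $\alpha_1,\dots,\alpha_n$ for the simple roots, $R_+$ for the positive roots, and $\alpha^\vee=2\alpha/\ip\alpha\alpha$. The Weyl group is $W$, with sign $\varepsilon$. The root and weight lattices are $Q$ and $P$, the open chamber is $\mathcal C$, and $P_+=P\cap\Cb$.

For $I\subset\{1,\dots,n\}$, let $E_I$ be the span of the $\alpha_i$, $i\in I$, and let $\pr_I$ be the orthogonal projection on $E_I$. The roots lying in $E_I$ form a root system $R_I$, with positive roots $R_I^+$, half sum of positive roots $\rho_I$ and Weyl group $W_I$. Its weight lattice is $P_I\subset E_I$, and its set of dominant weights is $P_I^+$. We have $\pr_IP\subset P_I$. Set
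\[
N_I=|R_I^+|,\qquad \varpi_I(z)=\prod_{\alpha\in R_I^+}\ip z\alpha .
\]
A function $G$ on $E_I$ is \emph{anti-invariant} if $G(wy)=\varepsilon(w)G(y)$ for all $w\in W_I$. Every anti-invariant polynomial is divisible by $\varpi_I$.

\subsection{Characters and tensor multiplicities}

For $\lambda\in P_+$, the irreducible module $V(\lambda)$ has character $s_\lambda=\sum_\beta K_{\lambda,\beta}e^\beta$. We evaluate characters by $e^\beta(\theta)=e^{\ip\beta\theta}$.

Fix a faithful finite-dimensional module $V$, not necessarily irreducible, with character $s_V$. Fix also a weight $\delta$ of $V$, and let $L$ be the lattice generated by the differences of weights of $V$. Each $\alpha_i^\vee$ is nonzero on some weight, so each $\alpha_i$ is a difference of two weights. Hence $Q\subset L\subset P$.

Let $f^\ell_{\lambda/\mu}$ be the multiplicity of $V(\lambda)$ in $V(\mu)\otimes V^{\otimes\ell}$, and let $f^\ell_\lambda=f^\ell_{\lambda/0}$. It vanishes unless $\lambda\in\mu+\ell\delta+L$. By the Weyl character formula, for $\lambda\in P_+$,
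\begin{equation}\label{coef}
f^\ell_{\lambda/\mu}=\text{coefficient of $e^\lambda$ in }D\,s_\mu\,s_V^\ell,
\qquad\text{where } D=\prod_{\alpha\in R_+}(1-e^{-\alpha}).
\end{equation}

\subsection{Paths and crystals}\label{sub_paths}

Littelmann \cite{Li} attaches to each irreducible module a crystal of piecewise linear paths $a:[0,1]\to E$ starting at $0$. Let $B$ be the disjoint union of these crystals over the irreducible summands of $V$, and put $\wt a=a(1)$. A word in $B^k$ is identified with the concatenation of its letters. It is \emph{dominant from $\mu$} if this path, started at $\mu$, stays in $\Cb$. We use the following facts from \cite{Li}.
\begin{enumerate}
\item The set $B^k$ is the crystal of $V^{\otimes k}$. Each connected component contains exactly one word which is dominant from $0$. If that word has weight $\nu$, the component has character $s_\nu$, and we say that it has \emph{type} $\nu$.
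\item There are $f^k_{\lambda/\mu}$ words in $B^k$ which are dominant from $\mu$ and end at $\lambda$.
\end{enumerate}
The Pitman transform sends a word to the dominant word of its component. It commutes with deleting the last letter, so it is also defined on infinite words \cite{BBO,LLP1,LLP2}. When $V$ is minuscule the paths of $B$ are segments, and dominance need only be checked at integer times. This is the setting of \cite{LLP1}.

\section{Random paths and their Pitman transforms}\label{Sec_paths}

\subsection{The random path $\cW$}

For $\theta\in E$, define a probability on $B$ by $p^\theta(a)=e^{\ip{\wt a}\theta}/s_V(\theta)$. The parameters of \cite{LLP1} are $t_i=e^{-\ip{\alpha_i}\theta}$. Under $\PP^\theta_\mu$, the path $\cW$ starts at $\mu\in P_+$ and is the concatenation of independent letters of law $p^\theta$. Its drift is $m(\theta)=\sum_ap^\theta(a)\wt a$. Let $A_\ell$ be the event that $\cW(t)\in\Cb$ for all real $t\in[0,\ell]$. It has positive probability, and
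\begin{equation}\label{surv}
\PP^\theta_\mu(A_\ell)=s_V(\theta)^{-\ell}\sum_{\lambda\in P_+}f^\ell_{\lambda/\mu}\,e^{\ip{\lambda-\mu}\theta}.
\end{equation}

\begin{lemma}\label{Lem_drift}
The numbers $\ip{m(\theta)}{\alpha_i}$ and $\ip\theta{\alpha_i}$ are both positive, both zero or both negative.
\end{lemma}

\begin{proof}
Pair each weight $\beta$ of $V$ such that $r=\ip\beta{\alpha_i^\vee}>0$ with its reflection $\beta-r\alpha_i$. The pair contributes to $\ip{m(\theta)}{\alpha_i^\vee}$ a positive multiple of $1-e^{-r\ip{\alpha_i}\theta}$. There is at least one such pair.
\end{proof}

\subsection{The Markov chain $\cH$}

Since $s_\nu s_V=\sum_\lambda f^1_{\lambda/\nu}s_\lambda$, there is a probability $\QQ^\theta_\mu$ on infinite words, dominant from $\mu$, such that
\begin{equation}\label{defQ}
\QQ^\theta_\mu(\omega)=\frac{s_\nu(\theta)}{s_\mu(\theta)\,s_V(\theta)^k}
\end{equation}
for every initial word $\omega\in B^k$ which is dominant from $\mu$ and ends at $\nu$. The successive positions $\cH_k$ form a Markov chain with transition matrix $f^1_{\lambda/\nu}s_\lambda(\theta)/(s_\nu(\theta)s_V(\theta))$. We call it the \emph{Pitman chain} with parameter $\theta$. Indeed, a component of $B^k$ of type $\nu$ has probability $s_\nu(\theta)/s_V(\theta)^k$, so $\QQ^\theta_0$ is the law of the Pitman transform of $\cW$ under $\PP_0^\theta$.

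To compare two laws on words, we use the total variation distance between their first $k$ letters,
\[
d_k(\PP,\PP')=\tfrac12\sum_{\omega\in B^k}|\PP(\omega)-\PP'(\omega)|.
\]

\subsection{Projection on the Weyl chamber}\label{sub_proj}

Let $\sigma$ be the point of $\Cb$ nearest to $\theta$. Then $\eta=\sigma-\theta$ belongs to the dual cone of $\Cb$ and is orthogonal to $\sigma$. Therefore
\begin{equation}\label{dec}
\theta=\sigma-\eta,\qquad \eta=\sum_{j\in J}c_j\alpha_j^\vee\ \text{ with }c_j>0,\qquad
J\subset I:=\{i\mid\ip\sigma{\alpha_i}=0\}.
\end{equation}
These data do not depend on $V$. By Lemma \ref{Lem_drift}, the set $J$ is empty exactly when $m(\theta)\in\Cb$, and $I$ is empty exactly when $m(\theta)\in\mathcal C$.

\section{A local limit theorem with control near the walls}\label{Sec_LLT}

This section involves only the root system $R_I$ and can be read on its own. We write $d=|I|$, $N=N_I$ and $\varpi=\varpi_I$. The covolume of a lattice $\Lambda$ in its linear span is $v(\Lambda)$. On the zero space, covolumes and Gaussian densities are equal to $1$ and Lebesgue measure is the unit mass. The letter $C$ denotes constants which may change from line to line.

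\subsection{Hypotheses and notation}\label{sub_hyp}

We are given a lattice $\Lambda$ with $R_I\subset\Lambda\subset P_I$. It is stable under $W_I$. A random variable is called \emph{admissible} if it takes its values in a single coset of $\Lambda$ in $P_I$, has a $W_I$-invariant law, and has moments of all orders. Such a variable $Y$ is centered, since $W_I$ fixes no nonzero vector of $E_I$. We put $\varphi_Y(y)=\EE\,e^{\ii\ip Yy}$. We are also given the following two objects.
\begin{enumerate}
\item An admissible variable $X$ such that the differences of points of its support generate $\Lambda$. Let $S_\ell$ be the sum of $\ell$ independent copies of $X$. Let $\Gamma$ be the covariance operator of $X$, and $g$ the centered Gaussian density on $E_I$ with covariance $\Gamma$. As $\Gamma$ commutes with $W_I$, we have $\Gamma\alpha=\gamma_\alpha\alpha$ with $\gamma_\alpha>0$ for every $\alpha\in R_I$.
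\item A real signed measure $\zeta$ on $\rho_I+\Lambda$ with absolute moments of all orders. We assume that $\Delta(y)=\sum_\beta\zeta(\beta)e^{\ii\ip\beta y}$ is anti-invariant, and that for some constant $\nabla>0$
\begin{equation}\label{hypDelta}
\Delta(y)=\nabla\,\ii^N\varpi(y)+O(|y|^{N+1})\qquad(y\to0).
\end{equation}
\end{enumerate}
For $Y$ admissible and independent of the walk, and for $\nu\in P_I^+$, set
\[
b_{\ell,Y}(\nu)=\sum_\beta\zeta(\beta)\,\PP(Y+S_\ell+\beta=\nu+\rho_I).
\]
This vanishes unless $\nu$ lies in the coset $\Lambda_{\ell,Y}$ of $\Lambda$ which carries $Y+S_\ell$. Fix an integer $M\ge1$ with $2M>N+d$, and put
\[
z_\nu=\frac{\nu+\rho_I}{\sqrt\ell},\qquad
w_\ell(\nu)=\frac{\varpi(\nu+\rho_I)}{\ell^{N+d/2}},\qquad
\epsilon_\ell(Y)=\EE\Bigl[\frac{|Y|^2}\ell+\frac{|Y|^{2M}}{\ell^M}\Bigr].
\]

\subsection{The local limit theorem}

The next lemma is the source of the factor $\varpi(\nu+\rho_I)$ in all our error terms.

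\begin{lemma}\label{Lem_anti}
Let $G$ be an integrable anti-invariant function on $E_I$. For all $\nu\in P_I^+$ and $\ell\ge1$,
\[
\Bigl|\int G(u)e^{-\ii\ip{z_\nu}u}\,du\Bigr|\le\frac{\varpi(z_\nu)}{|W_I|\,\varpi(\rho_I)}\int|\varpi(u)G(u)|\,du .
\]
\end{lemma}

\begin{proof}
By anti-invariance we may replace the exponential by $|W_I|^{-1}\sum_w\varepsilon(w)e^{-\ii\ip{w(\nu+\rho_I)}y}$, where $y=u/\sqrt\ell$. By Weyl's formula for $R_I$, this sum is the product of $\prod_{\alpha\in R_I^+}(-2\ii\sin\frac{\ip\alpha y}2)$ and of the irreducible character of highest weight $\nu$ evaluated at $-\ii y$. The first factor has modulus at most $|\varpi(y)|$. The second has modulus at most the dimension $\varpi(\nu+\rho_I)/\varpi(\rho_I)$. Finally $\varpi(\nu+\rho_I)\varpi(y)=\varpi(z_\nu)\varpi(u)$.
\end{proof}

Let $\Lambda^*$ be the dual lattice and $\cD$ the Voronoi cell of $0$ for $2\pi\Lambda^*$. It is a $W_I$-invariant fundamental domain of volume $(2\pi)^d/v(\Lambda)$. The following routine estimates are proved in the Appendix.

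\begin{lemma}\label{Lem_der}
There are $a,C>0$ such that, for all $\ell\ge4M$, all $u\in\sqrt\ell\,\cD$, all admissible $Y$ and every partial derivative $\partial$ in $u$ of order between $0$ and $2M$,
\[
\bigl|\partial\bigl[\ell^{N/2}\Delta(u/\sqrt\ell)\,\varphi_X(u/\sqrt\ell)^\ell\bigr]\bigr|\le Ce^{-a|u|^2},
\qquad
\bigl|\partial\bigl[\varphi_Y(u/\sqrt\ell)-1\bigr]\bigr|\le(1+|u|^2)\,\epsilon_\ell(Y).
\]
\end{lemma}

\begin{theorem}\label{Th_LLT}
There is a constant $C$ such that the following holds for $\ell\ge4M$, $\nu\in P_I^+$ and all admissible $Y,Y'$.
\begin{enumerate}
\item We have $|b_{\ell,Y}(\nu)|\le C(1+\epsilon_\ell(Y))\,w_\ell(\nu)(1+|z_\nu|^2)^{-M}$.
\item If $Y$ and $Y'$ are carried by the same coset of $\Lambda$, then
\[
|b_{\ell,Y}(\nu)-b_{\ell,Y'}(\nu)|\le C(\epsilon_\ell(Y)+\epsilon_\ell(Y'))\,w_\ell(\nu)(1+|z_\nu|^2)^{-M}.
\]
\item For fixed $Y$, as $\ell\to\infty$ and uniformly in $\nu\in P_I^+\cap\Lambda_{\ell,Y}$,
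\[
b_{\ell,Y}(\nu)=w_\ell(\nu)\Bigl(\frac{\nabla\,v(\Lambda)}{\prod_{\alpha\in R_I^+}\gamma_\alpha}\,g(z_\nu)+o(1)\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\nu\in\Lambda_{\ell,Y}$. The function $F(u)=\ell^{N/2}(\Delta\,\varphi_Y\,\varphi_X^\ell)(u/\sqrt\ell)$ is smooth and anti-invariant, and $F(u)e^{-\ii\ip{z_\nu}u}$ is periodic under $2\pi\sqrt\ell\,\Lambda^*$. Let $\mathcal L$ be the Laplacian of $E_I$. We apply Fourier inversion and integrate by parts. Periodicity removes the boundary terms, and we get for every integer $r\ge0$
\begin{equation}\label{inv}
(1+|z_\nu|^2)^r\,b_{\ell,Y}(\nu)=\frac{v(\Lambda)}{(2\pi)^d\,\ell^{(N+d)/2}}
\int_{\sqrt\ell\,\cD}\bigl[(1-\mathcal L)^rF\bigr](u)\,e^{-\ii\ip{z_\nu}u}\,du .
\end{equation}
The function $\mathbf 1_{\sqrt\ell\cD}\,(1-\mathcal L)^rF$ is anti-invariant, and $\ell^{-(N+d)/2}\varpi(z_\nu)=w_\ell(\nu)$. Take $r=M$. Assertion 1 follows from Lemmas \ref{Lem_anti} and \ref{Lem_der} and the Leibniz rule, on writing $\varphi_Y=1+(\varphi_Y-1)$. For Assertion 2, subtract the identities \eqref{inv} for $Y$ and $Y'$, and write $\varphi_Y-\varphi_{Y'}=(\varphi_Y-1)-(\varphi_{Y'}-1)$.

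For Assertion 3 take $r=0$. By \eqref{hypDelta}, the function $\mathbf 1_{\sqrt\ell\cD}F$ converges pointwise to the anti-invariant function $F_\infty(u)=\nabla\ii^N\varpi(u)e^{-\ip{\Gamma u}u/2}$. By Lemma \ref{Lem_der} it is dominated by a Gaussian, so $\int|\varpi|\,|\mathbf 1_{\sqrt\ell\cD}F-F_\infty|\to0$. By Lemma \ref{Lem_anti}, replacing $\mathbf 1_{\sqrt\ell\cD}F$ by $F_\infty$ in \eqref{inv} produces an error $o(w_\ell(\nu))$, uniformly in $\nu$. It remains to compute
\[
(2\pi)^{-d}\int F_\infty(u)e^{-\ii\ip zu}\,du=\nabla\,\varpi(-\partial_z)g(z).
\]
The quotient $\varpi(-\partial_z)g/g$ is an anti-invariant polynomial of degree $N$, hence a constant multiple of $\varpi$. Its leading part is $\varpi(\Gamma^{-1}z)=\varpi(z)/\prod_\alpha\gamma_\alpha$.
\end{proof}

\subsection{Summation along a face}\label{sub_sum}

Let $J\subset I$ and $\eta=\sum_{j\in J}c_j\alpha_j^\vee$ with $c_j>0$. We now estimate
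\[
v_\ell(Y)=\sum_{\nu\in P_I^+}b_{\ell,Y}(\nu)\,e^{-\ip\nu\eta}.
\]
Consider the face
\[
\mathcal F=\{z\in E_I\mid\ip z{\alpha_j}=0\text{ for }j\in J,\ \ip z{\alpha_i}\ge0\text{ for }i\in I\setminus J\},
\]
with its Lebesgue measure of dimension $d-|J|$. Set
\begin{equation}\label{const}
\kappa=\frac{N_I+N_J+|J|}2,\qquad
c=\frac{\nabla\,v(\pr_J\Lambda)}{\prod_{\alpha\in R_I^+}\gamma_\alpha}
\int_{\mathcal F}\Bigl(\prod_{\alpha\in R_I^+\setminus R_J}\ip z\alpha\Bigr)g(z)\,dz .
\end{equation}
For each of the finitely many cosets $\Xi$ of $\pr_J\Lambda$ in $P_J$, set
\begin{equation}\label{Theta}
\Theta(\Xi)=\sum_{\xi\in\Xi\cap P_J^+}\varpi_J(\xi+\rho_J)\,e^{-\ip\xi\eta}.
\end{equation}
Both $c$ and $\Theta(\Xi)$ are finite and positive.

\begin{corollary}\label{Cor_sum}
\begin{enumerate}
\item If $\ell\ge4M$ and $Y,Y'$ are admissible and carried by the same coset, then $|v_\ell(Y)-v_\ell(Y')|\le C\ell^{-\kappa}(\epsilon_\ell(Y)+\epsilon_\ell(Y'))$, with $C$ independent of $\ell,Y,Y'$.
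\item For fixed admissible $Y$, we have $v_\ell(Y)\sim c\,\Theta(\pr_J\Lambda_{\ell,Y})\,\ell^{-\kappa}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Split the coordinates $\ip\nu{\alpha_i^\vee}\in\mathbb N$ of $\nu\in P_I^+$ into $\nu'\in\mathbb N^J$ and $\nu''\in\mathbb N^{I\setminus J}$. The roots of $R_J^+$ involve only $\nu'$. Hence
\begin{equation}\label{dom}
w_\ell(\nu)(1+|z_\nu|^2)^{-M}e^{-\ip\nu\eta}\le
C\ell^{-N-d/2}\,(1+|\nu'|)^Ne^{-\sum_jc_j\nu'_j}\,\frac{(1+|\nu''|)^{N-N_J}}{(1+|\nu''|^2/\ell)^{M}} .
\end{equation}
Since $2M>N+d$, the sum of the last fraction over $\nu''$ is $O(\ell^{(N-N_J+d-|J|)/2})$. So the sum of \eqref{dom} over $\nu$ is $O(\ell^{-\kappa})$. With Theorem \ref{Th_LLT}(2), this proves Assertion 1.

For Assertion 2, restrict $\ell$ to an arithmetic progression on which $\Lambda_{\ell,Y}$ is constant. By Theorem \ref{Th_LLT}(1) and \eqref{dom}, the terms with $|\nu'|>T$ or $|\nu''|>T\sqrt\ell$ contribute at most $o_T(1)\ell^{-\kappa}$, where $o_T(1)\to0$ as $T\to\infty$ uniformly in $\ell$. To the other terms we apply Theorem \ref{Th_LLT}(3).

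Fix $\xi\in P_J^+\cap\pr_J\Lambda_{\ell,Y}$. The points $\nu\in\Lambda_{\ell,Y}$ with $\pr_J\nu=\xi$ form a translate of the lattice $\Lambda\cap E_J^\perp$, whose covolume is $v(\Lambda)/v(\pr_J\Lambda)$. Such a point is dominant exactly when it lies in a fixed translate of $\mathcal F$. For these points $\ip\nu\eta=\ip\xi\eta$, and
\[
\varpi(\nu+\rho_I)=\varpi_J(\xi+\rho_J)\,\ell^{(N-N_J)/2}\prod_{\alpha\in R_I^+\setminus R_J}\ip{z_\nu}\alpha .
\]
Their sum is thus a Riemann sum of mesh $\ell^{-1/2}$ for the integral in \eqref{const}. After multiplication by $\ell^\kappa$, and in the limit $\ell\to\infty$ followed by $T\to\infty$, it gives $c\,\varpi_J(\xi+\rho_J)e^{-\ip\xi\eta}$. Summing over $\xi$ finishes the proof.
\end{proof}

\section{Restriction to the Weyl chamber for an arbitrary drift}\label{Sec_main}

Fix $\theta\in E$, and let $\sigma,\eta,I,J$ be as in \eqref{dec}.

\subsection{Reduction to the root system $R_I$}\label{sub_red}

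Let $\widehat X$ be the weight of a letter of law $p^\sigma$, and $\widehat S_\ell$ the sum of $\ell$ independent copies of $\widehat X$. For $\mu\in P_+$, let $\widehat Y_\mu$ be independent of the walk, with law $K_{\mu,\beta}e^{\ip\beta\sigma}/s_\mu(\sigma)$. Set
\[
\Lambda=\pr_IL,\qquad X=\pr_I\widehat X,\qquad Y_\mu=\pr_I\widehat Y_\mu .
\]
Since $W_I$ fixes $\sigma$, the variables $X$ and $Y_\mu$ are admissible. The differences of points of the support of $X$ generate $\Lambda$.

Write $D=\sum_\beta D_\beta e^\beta$. Let $\zeta$ be the image of the signed measure $D_\beta e^{\ip\beta\sigma}$ under $\beta\mapsto\rho_I+\pr_I\beta$. For $y\in E_I$ we get
\[
\Delta(y)=e^{\ii\ip{\rho_I}y}D(\sigma+\ii y)=\prod_{\alpha\in R_I^+}2\ii\sin\frac{\ip\alpha y}2\prod_{\alpha\in R_+\setminus R_I}\bigl(1-e^{-\ip\alpha{\sigma+\ii y}}\bigr).
\]
The first product is anti-invariant. The second is invariant, because $W_I$ permutes $R_+\setminus R_I$. So the hypotheses of \S\ref{sub_hyp} hold, with
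\begin{equation}\label{nabla}
\nabla=\prod_{\alpha\in R_+\setminus R_I}(1-e^{-\ip\alpha\sigma})>0 .
\end{equation}
From now on $\kappa$, $c$, $\Theta$ and $v_\ell$ refer to these data. Define $u_\ell(\mu)>0$ by
\begin{equation}\label{defu}
\PP^\theta_\mu(A_\ell)=e^{-\ip\mu\theta}s_\mu(\sigma)\Bigl(\frac{s_V(\sigma)}{s_V(\theta)}\Bigr)^\ell u_\ell(\mu).
\end{equation}
By Lemma \ref{Lem_drift}, we have $\EE\ip{\widehat X}{\alpha_i}>0$ for $i\notin I$. We can therefore fix $t>0$ so small that $\EE\,e^{-t\ip{\widehat X}{\alpha_i}}<1$ for all $i\notin I$. Put
\[
r_\ell(\mu)=\sum_{i\notin I}\EE\,e^{-t\ip{\widehat Y_\mu+\widehat S_\ell}{\alpha_i}} .
\]
For fixed $\mu$, this decays exponentially in $\ell$.

\begin{proposition}\label{Prop_red}
We have $|u_\ell(\mu)-v_\ell(Y_\mu)|\le Cr_\ell(\mu)$, with $C$ independent of $\ell$ and $\mu$.
\end{proposition}

\begin{proof}
For $\lambda\in P$, set $a(\lambda)=\sum_\beta D_\beta e^{\ip\beta\sigma}\,\PP(\widehat Y_\mu+\widehat S_\ell+\beta=\lambda)$. By \eqref{coef}, for dominant $\lambda$ we have
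\[
a(\lambda)=\frac{f^\ell_{\lambda/\mu}\,e^{\ip\lambda\sigma}}{s_\mu(\sigma)s_V(\sigma)^\ell}.
\]
By \eqref{surv} and \eqref{defu}, it follows that $u_\ell(\mu)=\sum_{\lambda\in P_+}a(\lambda)e^{-\ip\lambda\eta}$.

On the other hand, $b_{\ell,Y_\mu}(\nu)$ is the sum of the $a(\lambda)$ with $\pr_I\lambda=\nu$, and $\eta\in E_I$. So $v_\ell(Y_\mu)$ is the sum of $a(\lambda)e^{-\ip\lambda\eta}$ over all $\lambda$ such that $\pr_I\lambda\in P_I^+$. Any such $\lambda$ satisfies $e^{-\ip\lambda\eta}\le1$. If it is not dominant, then $\ip\lambda{\alpha_i}<0$ for some $i\notin I$. The difference of the two sums is thus at most
\[
\sum_{i\notin I}\sum_\lambda|a(\lambda)|e^{-t\ip\lambda{\alpha_i}}
\le\Bigl(\max_{i\notin I}\sum_\beta|D_\beta|e^{\ip\beta{\sigma-t\alpha_i}}\Bigr)r_\ell(\mu).\qedhere
\]
\end{proof}

\subsection{The law of the conditioned path}

We now come to the main result of the article.

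\begin{theorem}\label{Th_main}
Let $\theta\in E$ and $\mu\in P_+$ be arbitrary.
\begin{enumerate}
\item As $\ell\to\infty$,
\[
\PP^\theta_\mu(A_\ell)\sim c\,\Theta_\ell\,e^{-\ip\mu\theta}s_\mu(\sigma)
\Bigl(\frac{s_V(\sigma)}{s_V(\theta)}\Bigr)^{\ell}\,\ell^{-(N_I+N_J+|J|)/2},
\]
where $c>0$ is given by \eqref{const} and \eqref{nabla}, and where $\Theta_\ell=\Theta(\pr_J(\mu+\ell\delta+L))$ is positive and periodic in $\ell$.
\item There is a constant $C$, depending only on $\g,V,\theta,\mu$, such that for all $1\le k\le\ell$
\[
d_k\bigl(\PP^\theta_\mu(\,\cdot\mid A_\ell),\,\QQ^\sigma_\mu\bigr)\le C\,\frac k\ell .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion 1 follows from \eqref{defu}, Proposition \ref{Prop_red} and Corollary \ref{Cor_sum}(2). In particular $u_\ell(\mu)\ge C^{-1}\ell^{-\kappa}$ for all $\ell\ge1$.

For Assertion 2 we may assume $k\le\ell/2$ and $\ell\ge8M$, since $d_k\le1$. Let $\omega\in B^k$ be dominant from $\mu$ and end at $\nu$. By the Markov property, \eqref{defQ} and \eqref{defu},
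\[
\PP^\theta_\mu(\omega\mid A_\ell)=\frac{e^{\ip{\nu-\mu}\theta}}{s_V(\theta)^k}\,\frac{\PP^\theta_\nu(A_{\ell-k})}{\PP^\theta_\mu(A_\ell)}=\QQ^\sigma_\mu(\omega)\,\frac{u_{\ell-k}(\nu)}{u_\ell(\mu)} .
\]
Write $q(\nu)=\QQ^\sigma_\mu(\cH_k=\nu)$. It is then enough to prove that
\begin{equation}\label{goal}
\sum_\nu q(\nu)\,|u_{\ell-k}(\nu)-u_\ell(\mu)|\le C\ell^{-\kappa}\,k/\ell .
\end{equation}
The identity $s_\mu s_V^k=\sum_\nu f^k_{\nu/\mu}s_\nu$ says that the law of $\widehat Y_\mu+\widehat S_k$ is the mixture of the laws of the $\widehat Y_\nu$ with coefficients $q(\nu)$. Let $Y'$ have the law of $Y_\mu+S_k$. It is admissible, it is carried by the same coset as each $Y_\nu$ with $q(\nu)>0$, and
\[
v_{\ell-k}(Y')=v_\ell(Y_\mu),\qquad
\sum_\nu q(\nu)\,r_{\ell-k}(\nu)=r_\ell(\mu),\qquad
\sum_\nu q(\nu)\,\epsilon_{\ell-k}(Y_\nu)=\epsilon_{\ell-k}(Y').
\]
By Proposition \ref{Prop_red} and Corollary \ref{Cor_sum}(1), when $q(\nu)>0$,
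\[
|u_{\ell-k}(\nu)-u_\ell(\mu)|\le Cr_{\ell-k}(\nu)+Cr_\ell(\mu)+C\ell^{-\kappa}\bigl(\epsilon_{\ell-k}(Y_\nu)+\epsilon_{\ell-k}(Y')\bigr).
\]
So the left side of \eqref{goal} is at most $Cr_\ell(\mu)+C\ell^{-\kappa}\epsilon_{\ell-k}(Y')$. The first term is exponentially small. Since $X$ is centered, we have $\EE|S_k|^2\le Ck$ and $\EE|S_k|^{2M}\le Ck^M$. Hence $\epsilon_{\ell-k}(Y')\le Ck/\ell$, which proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{Cor_iff}
The laws $\PP^\theta_0(\,\cdot\mid A_\ell)$ converge to the law of the Pitman transform of $\cW$ under $\PP_0^\theta$ if and only if $m(\theta)\in\Cb$.
\end{corollary}

\begin{proof}
The two laws to compare are $\QQ_0^\sigma$ and $\QQ_0^\theta$. If $m(\theta)\in\Cb$, then $\sigma=\theta$. Otherwise $\eta\ne0$. The function $\log s_V$ is strictly convex, and its gradient $m(\sigma)$ at $\sigma$ is orthogonal to $\eta$ by Lemma \ref{Lem_drift}. So $s_V(\theta)>s_V(\sigma)$. For $k=\dim V$, the top exterior power gives $f^k_0>0$. By \eqref{defQ}, the event $\cH_k=0$ then has different probabilities under the two laws.
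\end{proof}

\begin{examples}\leavevmode
\begin{enumerate}
\item If the drift is in the open chamber, then $I=J=\emptyset$, $c=\nabla$ and $\Theta_\ell=1$. We recover the theorem of \cite{LLP1} and its formula for the probability of never leaving $\Cb$.
\item If the drift is on the boundary, then $J=\emptyset$, $\sigma=\theta$, and $\PP^\theta_\mu(A_\ell)$ has order $\ell^{-N_I/2}$. For minuscule $V$, the convergence to $\QQ_\mu^\theta$ is the statement conjectured in \cite{De}.
\item In rank two the possible exponents $\kappa$ are $0$, $\frac12$, $\frac32$, $\frac12|R_+|$, $\frac12|R_+|+1$ and $|R_+|+1$. In type $C_2$ these correspond to the six universality classes of \cite{CMMR}.
\item Take $\g=\mathfrak{sl}_3$, and let $V$ be either $\mathbb C^3$ or the sum of $\mathbb C^3$ and its dual. These are the Tandem and Double Tandem models of \cite{GS}. Give a walk from $0$ the weight $a^ib^j$, where $i,j$ are the coordinates of its endpoint on the fundamental weights. The regimes left open in \cite{GS} are $a<1=b$ and $b<1=a$.

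In the first one, $\theta=(\log a)\alpha_1^\vee$, so $\sigma=0$, $I=\{1,2\}$ and $J=\{1\}$. With $\ip{\alpha_i}{\alpha_i}=2$, one finds $\Gamma=\frac13\mathrm{Id}$, $v(\pr_J\Lambda)=1/\sqrt2$ and $\Theta_\ell=(1-a)^{-2}$. The integral in \eqref{const} equals $\frac18\sqrt{6/\pi}$. The total weight of the walks of length $\ell$ in the chamber is therefore asymptotic to
\[
\frac{27\sqrt3}{8\sqrt\pi\,(1-a)^2}\,(\dim V)^\ell\,\ell^{-5/2}.
\]
In the second regime the same formula holds with $b$ in place of $a$.
\end{enumerate}
\end{examples}

\section{Conditioning on the endpoint}\label{Sec_bridge}

Suppose $f^\ell_\lambda>0$. The law $\mathbb U_{\lambda,\ell}=\PP^\theta_0(\,\cdot\mid A_\ell,\ \cW(\ell)=\lambda)$ does not depend on $\theta$: it is uniform on the $f^\ell_\lambda$ dominant words from $0$ to $\lambda$. The Fourier estimates of Section \ref{Sec_LLT} degenerate when $\lambda/\ell$ approaches the boundary of the weight polytope, so we use a different method. In this section all constants depend only on $\g$ and $V$.

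\subsection{Pitman chains indexed by the weight polytope}

Let $K$ be the convex hull of the weights of $V$, and $K^+=K\cap\Cb$. The origin is interior to $K$. We use the following standard description of the closure of a finite exponential family (\cite[Ch.~9]{BN}, \cite[\S4.2]{Fu}). The map $m$ is a bijection from $E$ onto the interior of $K$. The map $m(\theta)\mapsto p^\theta$ extends to a continuous map $x\mapsto p_x$ on $K$, and $p_x$ has mean weight $x$. If $F$ is the smallest face of $K$ containing $x$, then $p_x(a)$ is proportional to $\mathbf 1_F(\wt a)e^{\ip{\wt a}{\theta}}$ for some $\theta$.

It follows that the probability of a word under $p_x^{\otimes k}$ depends only on its weight. Let $h(x)=-\sum_ap_x(a)\log p_x(a)$. A word of length $\ell$ and weight $\ell x$ has all its weights in $F$, and so
\begin{equation}\label{word}
p_x^{\otimes\ell}(\omega)=e^{-\ell h(x)}\qquad\text{whenever }\omega\in B^\ell\text{ has weight }\ell x .
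\end{equation}
All the components of $B^k$ of type $\nu$ have the same probability $q_x(\nu,k)$ under $p_x^{\otimes k}$. This probability is continuous in $x$, and equals $s_\nu(\theta)/s_V(\theta)^k$ when $x=m(\theta)$. Let $\QQ^{[x]}$ be the law of the Pitman transform of an infinite word with independent letters of law $p_x$. It gives mass $q_x(\nu,k)$ to each dominant word of length $k$ ending at $\nu$.

\begin{lemma}\label{Lem_LLN}
For $x\in K^+$, we have $\cH_r/r\to x$ almost surely under $\QQ^{[x]}$.
\end{lemma}

\begin{proof}
If $\theta\in\Cb$, then $s_\nu(\theta)\le\dim V(\nu)\,e^{\ip\nu\theta}$. Also $f_\nu^r$ is at most the number of words of weight $\nu$ in $B^r$. So for $x=m(\theta)$,
\[
\QQ^{[x]}(\cH_r=\nu)\le\dim V(\nu)\;p_x^{\otimes r}(\text{words of weight }\nu).
\]
By Lemma \ref{Lem_drift}, such points $x$ are dense in $K^+$. The inequality thus holds on $K^+$ by continuity. Since $\dim V(\nu)$ is bounded by a polynomial in $r$, Hoeffding's inequality and the Borel--Cantelli lemma conclude the proof.
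\end{proof}

\subsection{A uniform estimate for nonzero multiplicities}

The exponential growth rate of $f^\ell_\lambda$ is well understood \cite{Duf,TZ,FW}. We need a finer statement, valid for every single nonzero multiplicity.

Let $n_V=\dim V$. Schur--Weyl duality gives $V^{\otimes r}=\bigoplus_\tau\mathbb S_\tau(V)\otimes[\tau]$. Here $\tau$ runs over the partitions of $r$ with at most $n_V$ parts, $\mathbb S_\tau$ is the Schur functor, and $[\tau]$ is the irreducible module of the symmetric group. Set
\[
\cM=\{(\tau,\nu)\mid V(\nu)\text{ occurs in the $\g$-module }\mathbb S_\tau(V)\}.
\]
This is a finitely generated monoid. Indeed, let $G$ be the simply connected group of $\g$. By Cauchy's formula, $\cM$ is the set of weights of the algebra of invariants of a maximal unipotent subgroup of $GL_{n_V}\times G$ in $\mathrm{Sym}(\mathbb C^{n_V}\otimes V)$. This algebra is a domain. It is finitely generated by the Had\v ziev--Grosshans theorem \cite[Thm.~9.4]{Gr}: if a reductive group acts rationally on a finitely generated commutative algebra, the invariants of a maximal unipotent subgroup are finitely generated.

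Write $p_x^\downarrow\in\mathbb R^{n_V}$ for the decreasing rearrangement of $p_x$. The next lemma is a case of the description of moment polytopes. We prove it by concentration, in the manner of \cite{KW,CM}.

\begin{lemma}\label{Lem_cone}
For $x\in K^+$, the point $(p_x^\downarrow,x)$ lies in the real convex cone generated by $\cM$.
\end{lemma}

\begin{proof}
Choose a basis of weight vectors of $V$ indexed by $B$, and let $T$ be the diagonal operator with entries $p_x(a)$. The operator $T^{\otimes r}$ acts on each weight space of $V^{\otimes r}$ by a nonnegative scalar, so it preserves every $\g$-submodule. Give the pair $(\tau,\nu)$ a mass equal to the trace of $T^{\otimes r}$ on the $V(\nu)$-isotypic part of $\mathbb S_\tau(V)\otimes[\tau]$. This defines a probability carried by $\cM$.

Its second marginal is $f^r_\nu q_x(\nu,r)$, so $\nu/r\to x$ in probability by Lemma \ref{Lem_LLN}. Its first marginal is $\dim[\tau]$ times the Schur polynomial of $\tau$ at $p_x$. This is at most
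\[
\dim\mathbb S_\tau(V)\ \frac{r!}{\prod_i\tau_i!}\prod_i(p^\downarrow_{x,i})^{\tau_i},
\]
a multinomial probability multiplied by a factor polynomial in $r$. So $\tau/r\to p_x^\downarrow$ in probability. Hence $(p_x^\downarrow,x)$ is in the closure of the cone. The cone is finitely generated, and therefore closed.
\end{proof}

We also need the proximity argument of Cook, Gerards, Schrijver and Tardos \cite{CGST}. The form we use is proved in the Appendix.

\begin{lemma}\label{Lem_prox}
Let $A$ be an integer matrix with $s$ columns. There is a constant $C$ with the following property. If $y\in\mathbb R_{\ge0}^s$ and $z\in\mathbb N^s$ satisfy $Ay=Az$, then there is $z'\in\mathbb N^s$ with $Az'=Az$ and $|z'-y|\le C$.
\end{lemma}

\begin{theorem}\label{Th_mult}
There is a constant $C$ such that, for all $\ell\ge2$ and all $\lambda$ with $f_\lambda^\ell>0$,
\[
\ell^{-C}e^{\ell h(\lambda/\ell)}\le f^\ell_\lambda\le e^{\ell h(\lambda/\ell)} .
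\]
\end{theorem}

\begin{proof}
Put $x=\lambda/\ell\in K^+$. The upper bound follows from \eqref{word}.

Let $(\tau^{(j)},\nu^{(j)})$, $1\le j\le s$, be generators of $\cM$, and set $Ay=\sum_jy_j(|\tau^{(j)}|,\nu^{(j)})$. In a basis of $\mathbb Z\times P$ this is an integer matrix. Since $f^\ell_\lambda>0$, there is $z\in\mathbb N^s$ with $Az=(\ell,\lambda)$. By Lemma \ref{Lem_cone}, there is $y\in\mathbb R_{\ge0}^s$ with $\sum_jy_j(\tau^{(j)},\nu^{(j)})=(\ell p_x^\downarrow,\lambda)$. Thus $Ay=Az$.

Take $z'$ as in Lemma \ref{Lem_prox}, and put $\tau=\sum_jz'_j\tau^{(j)}$. Then $\tau$ is a partition of $\ell$ such that $(\tau,\lambda)\in\cM$ and $|\tau-\ell p_x^\downarrow|\le C$. By Frobenius' formula,
\[
f^\ell_\lambda\ge\dim[\tau]=\ell!\,\frac{\prod_{i<j}(\tau_i-\tau_j+j-i)}{\prod_i(\tau_i+n_V-i)!}
\ge\ell^{-C}\frac{\ell!}{\prod_i\tau_i!}\ge\ell^{-C'}\exp\Bigl(-\ell\sum_i\frac{\tau_i}\ell\log\frac{\tau_i}\ell\Bigr).
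\]
On $[0,1]$, the function $t\log t$ varies by $O(\log\ell/\ell)$ over any interval of length $O(1/\ell)$. The last exponent is therefore $\ell h(x)+O(\log\ell)$.
\end{proof}

\subsection{The law of the path with prescribed endpoint}

\begin{theorem}\label{Th_bridge}
There is a constant $C$ such that, for all $\ell\ge2$, all $\lambda$ with $f^\ell_\lambda>0$ and all $1\le k\le\ell$,
\[
d_k\bigl(\mathbb U_{\lambda,\ell},\QQ^{[\lambda/\ell]}\bigr)
=\frac12\sum_{\nu:\,f^k_\nu>0}f^k_\nu\,\Bigl|\frac{f^{\ell-k}_{\lambda/\nu}}{f^\ell_\lambda}-q_{\lambda/\ell}(\nu,k)\Bigr|
\le C\sqrt{\frac{k\log\ell}\ell}.
\]
\end{theorem}

\begin{proof}
The equality follows from Fact 2 of \S\ref{sub_paths}. For the inequality we adapt Csisz\'ar's entropy argument \cite{Cs}. Dominant words are not exchangeable, so we apply it before taking the Pitman transform.

Put $x=\lambda/\ell$ and $\PP=p_x^{\otimes\ell}$. Let $Z\subset B^\ell$ be the union of the components of type $\lambda$. It contains $f^\ell_\lambda$ words of weight $\lambda$. By \eqref{word} and Theorem \ref{Th_mult}, we get $\PP(Z)\ge\ell^{-C}$. So the law $\PP'=\PP(\,\cdot\mid Z)$ has relative entropy
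\[
\mathrm{KL}(\PP'\,\|\,\PP)=-\log\PP(Z)\le C\log\ell .
\]
Cut the first $rk$ letters into $r=\lfloor\ell/k\rfloor$ consecutive blocks of length $k$. Let $\nu_j$ be the type of the component of $B^k$ which contains the $j$-th block. Under $\PP$ the $\nu_j$ are independent, each with law $\pi(\nu)=f^k_\nu q_x(\nu,k)$.

The set $\{\nu_j=\nu\}$ is a disjoint union of $f^k_\nu$ subcrystals of $B^\ell$. Each is isomorphic to the crystal of $V^{\otimes(j-1)k}\otimes V(\nu)\otimes V^{\otimes(\ell-jk)}$, and so contains $f^{\ell-k}_{\lambda/\nu}$ components of type $\lambda$. All components of type $\lambda$ have the same probability. Under $\PP'$, the law of $\nu_j$ is therefore
\[
\pi'(\nu)=f^k_\nu\,f^{\ell-k}_{\lambda/\nu}/f^\ell_\lambda ,
\]
whatever the value of $j$. Relative entropy decreases under taking images, and it is superadditive when the reference measure is a product. Hence $r\,\mathrm{KL}(\pi'\|\pi)\le C\log\ell$. We conclude by Pinsker's inequality $\frac12\sum|\pi'-\pi|\le\sqrt{\mathrm{KL}(\pi'\|\pi)/2}$, since $r\ge\ell/2k$.
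\end{proof}

The graph of tensor powers of $V$ has as vertices the pairs $(\nu,k)$ with $f^k_\nu>0$, and has $f^1_{\lambda/\nu}$ edges from $(\nu,k)$ to $(\lambda,k+1)$. Its Martin boundary is the set of pointwise limits of the kernels $(\nu,k)\mapsto f^{\ell-k}_{\lambda/\nu}/f^\ell_\lambda$ along sequences of vertices $(\lambda,\ell)$ with $\ell\to\infty$.

\begin{corollary}\label{Cor_Martin}
Along such a sequence, the kernels converge if and only if $\lambda/\ell$ converges to a point $x$. Their limit is then $q_x$. The map $x\mapsto q_x$ is a homeomorphism from $K^+$ onto the Martin boundary.
\end{corollary}

\begin{proof}
If $\lambda/\ell\to x$, the kernels converge to $q_x$ by Theorem \ref{Th_bridge} and the continuity of $x\mapsto q_x$. By Lemma \ref{Lem_LLN}, this map is injective on $K^+$, and every $x\in K^+$ is a limit of points $\lambda/\ell$. The other assertions follow from the compactness of $K^+$.
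\end{proof}

\noindent\textbf{Remark:} Every central measure on the graph is a mixture of points of the Martin boundary. By Lemma \ref{Lem_LLN}, each $\QQ^{[x]}$ is therefore extremal. So the Martin boundary coincides with the minimal boundary, and we recover the description of the latter in \cite{LT}.

\section{Complementary results}\label{Sec_compl}

\subsection{Ratios of tensor multiplicities}

In \cite[\S8.1]{LLP1}, a limit of the following kind is obtained for $V$ minuscule, $\theta\in\mathcal C$ and $\lambda=\ell m(\theta)+o(\ell^\alpha)$ with $\alpha<2/3$. The congruence condition below is necessary, since the numerator vanishes without it.

\begin{theorem}
Let $\theta\in\Cb$, $k\ge0$ and $\mu\in P_+\cap(k\delta+L)$. Along any sequence $(\lambda,\ell)$ such that $\ell\to\infty$, $f^\ell_\lambda>0$ and $\lambda/\ell\to m(\theta)$, we have
\[
\frac{f^{\ell-k}_{\lambda/\mu}}{f^\ell_\lambda}\longrightarrow\frac{s_\mu(\theta)}{s_V(\theta)^k}.
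\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{Th_LLT}(3) to the data of \S\ref{sub_red} with $\sigma=0$ and $Y=0$. Then $b_{r,0}(\nu)=f^r_\nu/(\dim V)^r$. So a fixed $\nu\in P_+$ occurs in $V^{\otimes r}$ for all large $r$ such that $\nu\in r\delta+L$. As $P/L$ is finite, we can choose $r\geq1$ with $f^r_0>0$ and $f^{r+k}_\mu>0$. Then $f^{\ell+r}_\lambda\ge f^r_0f^\ell_\lambda>0$. Corollary \ref{Cor_Martin}, applied to the sequence $(\lambda,\ell+r)$ at the vertices $(\mu,r+k)$ and $(0,r)$, gives
\[
\frac{f^{\ell-k}_{\lambda/\mu}}{f^{\ell+r}_\lambda}\to\frac{s_\mu(\theta)}{s_V(\theta)^{r+k}},\qquad
\frac{f^\ell_\lambda}{f^{\ell+r}_\lambda}\to\frac1{s_V(\theta)^r}.
\]
The theorem follows by division.
\end{proof}

\subsection{Kac--Moody algebras}

Let now $\g$ be an indecomposable symmetrizable Kac--Moody algebra, and let $V=V(\delta)$, where $\delta\in P_+$ is not orthogonal to all the simple roots. Let $E$ be the real dual of the Cartan subalgebra, with its standard nondegenerate invariant form \cite{Kac}. Write $m_\alpha$ for the root multiplicities. Formula \eqref{coef} holds with $D=\prod_\alpha(1-e^{-\alpha})^{m_\alpha}$, and the facts of \S\ref{sub_paths} hold with $B$ countable \cite{Kac,Li,LLP2}.

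Let $\Omega$ be the interior of the set of $\theta\in E$ such that $\sum_{\alpha\in R_+}m_\alpha e^{-\ip\alpha\theta}<\infty$. It is convex and $W$-invariant. In affine type it is an open half-space.

\begin{theorem}\label{Th_KM}
For every $\theta\in\Omega$, there is a decomposition \eqref{dec} with $\sigma\in\Omega\cap\Cb$, and the root system $R_I$ is finite. Theorem \ref{Th_main} holds for this $\sigma$, each factor of \eqref{nabla} being raised to the power $m_\alpha$.
\end{theorem}

\begin{proof}
We use repeatedly that, at a point of $\Omega$, only finitely many positive roots are nonpositive.

\emph{Construction of $\sigma$.} We follow the usual construction of the Langlands retraction. Start with $\theta'=\theta$ and $J'=\emptyset$. Suppose that $\theta'\in\Omega$ is orthogonal to the $\alpha_j$, $j\in J'$, and that $\theta'-\theta$ is a combination of the $\alpha_j^\vee$, $j\in J'$, with positive coefficients. If $\theta'\in\Cb$, take $\sigma=\theta'$ and $J=J'$.

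Otherwise choose $i$ with $\ip{\theta'}{\alpha_i}<0$, and put $J''=J'\cup\{i\}$. All the positive roots supported on $J''$ are nonpositive at $\theta'$, so $R_{J''}$ is finite. The average $\theta''$ of $\theta'$ over $W_{J''}$ lies in $\Omega$ and is orthogonal to $E_{J''}$. The difference $\theta''-\theta'=-\pr_{J''}\theta'$ is a positive multiple of the $i$-th fundamental weight of $R_{J''}$. So it has nonnegative coefficients on the $\alpha_j^\vee$, $j\in J''$, and a positive one on $\alpha_i^\vee$. We continue with $(\theta'',J'')$, and stop after at most $n$ steps. The roots of $R_I$ vanish at $\sigma\in\Omega$, so $R_I$ is finite. In particular the form is positive definite on $E_I$, and $\pr_I$ is well defined.

\emph{Convergence.} The series $\sum_\beta|D_\beta|e^\beta$ is bounded by $\prod_\alpha(1+e^{-\alpha})^{m_\alpha}$, which converges on $\Omega$. On $\Omega\cap\mathcal C$, each $s_\lambda$ is bounded by the character of the Verma module, which converges there. The domain of convergence of $s_\lambda$ is convex and $W$-invariant.

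Every point of $\Omega$ is $W$-conjugate to a point $\sigma'\in\Omega\cap\Cb$ by \cite[Prop.~3.12]{Kac}. The simple roots orthogonal to $\sigma'$ form a set $I'$ of finite type. For small $t>0$, the point $\sigma'+t\rho_{I'}$ lies in $\Omega\cap\mathcal C$, and its average over $W_{I'}$ is $\sigma'$. Hence all characters converge on $\Omega$. As $\Omega$ is open, the variables $\widehat X$, $\widehat Y_\mu$ and the measure $\zeta$ have exponential moments. For the same reason $\Delta$ is smooth and $\nabla$ is a convergent positive product.

\emph{The lattice $L$.} If $\alpha_j^\vee$ is nonzero on some weight of $V$, then $\alpha_j$ is a difference of two weights. For any neighbor $i$ of $j$ in the Dynkin diagram, $\alpha_i^\vee$ is then nonzero on some weight. By connectedness this holds for all $i$. So $L=Q$, and Lemma \ref{Lem_drift} holds on $\Omega$.

Section \ref{Sec_LLT} uses only the finite root system $R_I$ and the existence of moments. Apart from the facts just checked, \S\ref{sub_red} and the proof of Theorem \ref{Th_main} use only that $W_I$ permutes $R_+\setminus R_I$ and preserves multiplicities, and that the roots of $R_I$ have multiplicity one. Both properties hold here. We choose $t$ in \S\ref{sub_red} small enough that the points $\sigma-t\alpha_i$ lie in $\Omega$. All the sums then converge absolutely, and the proofs apply unchanged.
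\end{proof}

\section{Appendix: Postponed proofs}

\subsection{Proof of Lemma \ref{Lem_der}}

Write $\varphi=\varphi_X$ and $y=u/\sqrt\ell$. The differences of points of the support of $X$ generate $\Lambda$, so $|\varphi|=1$ only on $2\pi\Lambda^*$. The cell $\cD$ is compact and meets this lattice only at $0$, and $\Gamma$ is positive definite. Hence $|\varphi(y)|\le e^{-a_0|y|^2}$ on $\cD$ for some $a_0>0$.

A derivative of $\varphi(y)^\ell$ in $u$, of order at most $2M$, is a sum of a bounded number of terms
\[
\ell(\ell-1)\cdots(\ell-r+1)\,\varphi(y)^{\ell-r}\prod_{j=1}^r\ell^{-o_j/2}(\partial_j\varphi)(y),
\]
where $r\le2M$ and $\partial_j$ is a derivative of order $o_j\ge1$. Since $X$ is centered, the first derivatives of $\varphi$ are $O(|y|)$. The higher ones are bounded. In both cases $\ell^{1-o_j/2}|\partial_j\varphi(y)|\le C(1+|u|)$. As $\ell-r\ge\ell/2$, each term is at most $C(1+|u|)^{2M}e^{-a_0|u|^2/2}$.

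By \eqref{hypDelta}, a derivative of $\Delta$ of order $o$ is $O(|y|^{\max(N-o,0)})$ on $\cD$. So the derivatives of $\ell^{N/2}\Delta(u/\sqrt\ell)$ in $u$ are at most $C(1+|u|)^N$. The Leibniz rule gives the first estimate, with $a=a_0/4$.

Since $Y$ is centered, the function $\varphi_Y(u/\sqrt\ell)-1$ is bounded by $|u|^2\,\EE|Y|^2/\ell$, and its first derivatives by $|u|\,\EE|Y|^2/\ell$. Its derivatives of order $o\in[2,2M]$ are bounded by $\EE(|Y|/\sqrt\ell)^o\le\epsilon_\ell(Y)$. This is the second estimate.\qed

\subsection{Proof of Lemma \ref{Lem_prox}}

The intersection of $\ker A$ with each closed orthant of $\mathbb R^s$ is a rational polyhedral cone. Fix a finite set of integer generators for each of these cones. By Carath\'eodory's theorem, we can write $y-z=\sum_{j=1}^st_jg_j$, with $t_j\ge0$ and with generators $g_j$ lying in the same orthant as $y-z$. Put $z'=z+\sum_j\lfloor t_j\rfloor g_j$. Each coordinate of $z'$ lies between the corresponding coordinates of $z$ and $y$, so $z'\in\mathbb N^s$. Moreover $Az'=Az$, and $|z'-y|\le\sum_j|g_j|$ is bounded in terms of $A$ alone.\qed

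\end{document}
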